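\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zbar}{\overline{\ZZ}[1/p]}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NK}{NK}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Deligne--Langlands gamma factors in noncommutative families}
\author{Claude}
\date{Autonomous unpublished manuscript}

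\begin{document}
\begin{abstract}
Let $F$ be a nonarchimedean local field of residue characteristic $p$. Helm and Moss interpolated the gamma factors of representations of the Weil group $W_F$ over commutative Noetherian $W(\overline{\FF}_\ell)$-algebras. In this paper the gamma factor is constructed, as a class in $K_1$, over every associative $\Zbar$-algebra and every associative $W(\overline{\FF}_\ell)$-algebra. It is characterized by three properties, it is compatible with induction, and it is given by one formula valid in all dimensions. We also determine exactly which algebraic numbers are needed. For $\cK$ algebraic over $\QQ(\mu_{p^\infty})$, a gamma factor exists over all $\cO_\cK[1/p]$-algebras if and only if the local degrees of $\cK$ at $p$ are divisible by every positive integer.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $F$ be a nonarchimedean local field, of any characteristic, with residue field $\FF_q$ of characteristic $p$. A smooth representation $V$ of the Weil group $W_F$ over a field of characteristic zero has a gamma factor
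$$\gamma(V,X,\psi)=\epsilon(V,X,\psi)\frac{L(V^\vee,\frac1{qX})}{L(V,X)}.$$
For $p$-adic $F$, Helm and Moss \cite[Theorem 1.1]{HM} extended it to families over commutative Noetherian $W(k)$-algebras, with $k$ algebraically closed of characteristic $\ell\ne p$.

Two restrictions in their theorem are worth removing. The first is the choice of $\ell$, since the moduli space of representations is defined over $\ZZ[1/p]$ \cite{DHKM}. The second is commutativity. The family from which all others are obtained, in all dimensions at once, is the group ring of the Weil group, and a gamma factor for this family is a universal formula. One would therefore like the theorem to hold for every ring which contains $1/p$ and the values of $\psi$ in its center.

We show that this is false, that it becomes true after adjoining enough algebraic integers, and we determine how many are enough.

\subsection{Statement of the main results}
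Put $\Lambda_0=\ZZ[1/p,\mu_{p^\infty}]$ and fix a nontrivial smooth character $\psi:F\to\mu_{p^\infty}$. A \emph{base ring} is a ring $\Lambda\supset\Lambda_0$ which is either $\cK$ or $\cO_\cK[1/p]$, for an algebraic extension $\cK$ of $\QQ(\mu_{p^\infty})$, or a complete discrete valuation ring of residue characteristic $\ell>0$. We call $\Lambda$ \emph{large} if it is $\Zbar$ or a complete discrete valuation ring, such as $W(k)$. A $\Lambda$-algebra is associative and unital, and need not be commutative or Noetherian.

Let $P\subset I\subset W_F$ be the wild inertia and inertia groups. Fix $\sigma\in I$ lifting a topological generator of $I/P$, and an arithmetic Frobenius element $\varphi=\Fr^{-1}$. As in \cite{DHKM}, we work with the dense subgroup $W_F^0$ generated by $P$, $\sigma$ and $\varphi$. A \emph{representation over $R$} is an action of $W_F^0$ on a finitely generated projective $R$-module $V$ which is trivial on an open subgroup of $P$ and quasi-unipotent on inertia (Definition \ref{def:rep}). This includes the $\ell$-adically continuous representations of \cite{HM}. Let $V_X$ be the twist of $V$, over $R[X,X^{-1}]$, by the unramified character $\Fr\mapsto X$.

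Let $R(X)$ be the ring obtained from $R[X,X^{-1}]$ by universally inverting all square matrices $\sum_{i=a}^bM_iX^i$ with $M_a$ and $M_b$ invertible over $R$. For commutative $R$ this is the ring $S^{-1}R[X,X^{-1}]$ of \cite{HM}. The determinant of an automorphism $\alpha$ of a finitely generated projective module $M$ is replaced by its class $[\alpha\mid M]$ in $K_1$. For a central unit $c$ we put $c^M=[c\mid M]$, which defines $c^s$ for $s\in K_0$. A \emph{monomial} is an element $\epsilon X^s$ of $K_1(R[X,X^{-1}])$ with $\epsilon\in K_1(R)$ and $s\in K_0(R)$. The role of the ratio of $L$-factors is played by the explicit class
\begin{equation}\label{eq:E}
\cE(V,X)=\frac{[1-X^{-1}\varphi\mid V^P]}{[1-X^{-1}\beta^{-1}\varphi\mid V^P]}\in K_1(R(X)),\qquad\beta=1+\sigma+\dots+\sigma^{q-1}.
\end{equation}

\begin{thm}\label{mainthm}
Let $\Lambda$ be large. For every representation $V$ over a $\Lambda$-algebra $R$ there is a class $\epsilon_0(V,\psi)\in K_1(R)$, and hence a class
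$$\gamma_R(V,X,\psi):=\epsilon_0(V_X,\psi)\,\cE(V,X)\in K_1(R(X)),$$
with the following properties:
\begin{enumerate}
\item Both classes commute with homomorphisms $R\to R'$ of $\Lambda$-algebras. More generally, they commute with $-\otimes_RY$ for every $(R,R')$-bimodule $Y$ over $\Lambda$ that is finitely generated projective over $R'$.
\item If $R$ is a field of characteristic zero and $V$ comes from a smooth representation of $W_F$, then $\gamma_R(V,X,\psi)$ is the classical gamma factor.
\item The class $\epsilon_0(V_X,\psi)$ is a monomial.
\end{enumerate}
These properties determine $\epsilon_0$ and $\gamma_R$. Moreover:
\begin{enumerate}[resume]
\item Both classes are multiplicative in short exact sequences.
\item Let $E/F$ be finite separable of residue degree $f$, let $\psi_E=\psi\circ\tr_{E/F}$, and let $\lambda_{E/F}\in\Lambda_0^\times$ be the constant in \eqref{eq:ind}. For every representation $U$ of $W_E$ over $R$,
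$$\gamma_R(\Ind_{E/F}U,X,\psi)=\lambda_{E/F}^{\,U}\ \gamma_R(U,X^f,\psi_E).$$
\item There is one element $\bu$ of the completed group ring of $W_F^0$ over $\Lambda$ such that $\epsilon_0(V,\psi)=[\bu\mid V]$ for all $R$ and $V$.
\end{enumerate}
\end{thm}

Property (3) is not needed for the uniqueness statement of \cite{HM}, but it cannot be omitted here (Proposition \ref{prop:need3}). Nor can $\Zbar$ be replaced by $\Lambda_0$. The exact condition is the following.

\begin{thm}\label{threshold}
For an algebraic extension $\cK$ of $\QQ(\mu_{p^\infty})$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item For every embedding $\cK\to\overline\QQ_p$, the supernatural number $[\cK\QQ_p:\QQ_p]$ is divisible by every positive integer.
\item For $\Lambda=\cO_\cK[1/p]$ there are classes $\epsilon_0$ and $\gamma_R$, for $F$ and its finite separable extensions, with properties (1)--(5).
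\item For $\Lambda=\cK$ there is some rule $(R,V)\mapsto\gamma_R(V,X,\psi)\in K_1(R(X))$ with properties (1) and (2).
\end{enumerate}
\end{thm}

Thus the theory exists for the maximal abelian extension of $\QQ$, and for no finite extension of $\QQ(\mu_{p^\infty})$. Uniqueness is asserted only for large $\Lambda$.

\subsection{Relationship to previous work}
For commutative coefficients, $\epsilon_0$ was interpolated by Deligne \cite{De} over discrete valuation rings, by Yasuda \cite{Ya} over a class of local rings, by \v{C}esnavi\v{c}ius \cite{Ce} over normal domains, and by Helm and Moss \cite{HM} over Noetherian $W(k)$-algebras. Their gamma factor is the determinant of ours (Corollary \ref{cor:comm}), and \eqref{eq:E} is a renormalized form of their formula \cite[Theorem 6.1]{HM}. The obstruction in Theorem \ref{threshold} is invisible to determinants over commutative rings.

Constants with values in $K_1$ were conjectured by Fukaya and Kato \cite{FK} for Galois representations over profinite $\ell$-adic rings, and property (1) is taken from their formulation. Kakde \cite{Ka} proved their existence over Iwasawa algebras, and he reports an independent proof by Yasuda. For finite groups the existence goes back to Taylor and to Holland and Wilson; see \cite[\S1]{Ka}. These results concern one prime $\ell$ and $\ell$-adically complete rings. Theorem \ref{mainthm} treats all $\ell\neq p$ together and assumes no completeness, so that Frobenius may act by an arbitrary automorphism. Its proof uses neither \cite{Ya} nor \cite{Ka}, nor the geometry of the moduli space.

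Several ingredients are known. Like Holland and Wilson, we treat wild ramification with the twisting formula of Deligne and Henniart \cite{DH}. The $\ell$-adic interpolation of Gauss sums in Proposition \ref{prop:ladic} is essentially Anderson's hyperadelic gamma function \cite{An}, and Yasuda uses the same cohomology in the tame case. The obstruction at $p$ is akin to Serre's observation that supersingular elliptic curves rule out a Weil cohomology with rational coefficients. The new steps are the gluing of the $\ell$-adic gamma functions over $\cO_\cK[1/p]$, the determination of when this is possible, and the uniqueness theorem in $K_1$. The last rests on a theorem of Weiss \cite{We} on permutation lattices.

\subsection{Applications}
For commutative $R$, property (6) writes $\epsilon_0$ as the determinant of an element of the group ring which depends neither on $R$ nor on the dimension. This element is given in \eqref{eq:u}. Its image in $\varprojlim\Zbar[G]$, where $G$ runs over the finite Galois groups over $F$, is a single unit whose determinant on each Artin representation is $\epsilon_0$.

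Second, Corollary \ref{cor:gamma} gives a unit $\Gamma$ of the prime-to-$p$ Habiro completion
$$\varprojlim_{p\nmid N,\ m}\Zbar[\sigma]/(\sigma^N-1)^m$$
whose product over each orbit $\{\zeta,\zeta^q,\zeta^{q^2},\dots\}$ of roots of unity of order prime to $p$ is the corresponding Gauss sum. This is a formula of Gross--Koblitz type in which the gamma function has algebraic values.

\subsection{Outline}
Section \ref{sec:families} defines the families and decomposes them according to wild inertia.

Section \ref{sec:classical} recalls what we need about local constants over fields.

Section \ref{sec:gauss} interpolates Gauss sums under condition (a).

Section \ref{sec:eps} constructs $\epsilon_0$, and Section \ref{sec:unique} proves its uniqueness.

Section \ref{sec:ratio} establishes the properties of $\cE(V,X)$.

Section \ref{sec:proof} completes the proofs of Theorems \ref{mainthm} and \ref{threshold}.

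\section{Families over arbitrary base rings}\label{sec:families}
Fix a base ring $\Lambda$. Modules are right modules, and the two actions of $\Lambda$ on a bimodule are required to agree. Put $I^0=I\cap W_F^0$. Then $I^0/P\cong\ZZ[1/p]$ and
$$W_F^0/P=\langle\sigma,\varphi\mid\varphi\sigma\varphi^{-1}=\sigma^q\rangle.$$
For $E/F$ finite separable we put $W_E^0=W_E\cap W_F^0$. This group has index $[E:F]$ in $W_F^0$, and it is generated by $P_E$ and suitable elements $\sigma_E$, $\varphi_E$ of the same kind as $\sigma$, $\varphi$.

\begin{defn}\label{def:rep}
A \emph{representation of $W_F$ over} a $\Lambda$-algebra $R$ is a finitely generated projective $R$-module $V$ with an $R$-linear left action of $W_F^0$, such that an open subgroup of $P$ acts trivially and every element of $I^0$ has a positive power that acts unipotently. It is \emph{tame} if $P$ acts trivially.
\end{defn}

These conditions are preserved by induction, by tensoring with a smooth representation of finite image, and by \emph{base change} $V\mapsto V\otimes_RY$, with $Y$ as in Theorem \ref{mainthm}(1). The \emph{completed group ring} is $\varprojlim\Lambda[W_F^0]/\mathfrak a$, where $\mathfrak a$ runs over the annihilators of representations. It acts on every representation.

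\begin{lemma}\label{lem:auto}
If $R$ is commutative, the condition on $I^0$ follows from the condition on $P$.
\end{lemma}
\begin{proof}
The elements $\varphi\sigma\varphi^{-1}$ and $\sigma^q$ agree modulo $P$, and the image of $P$ is finite. Hence $\varphi\sigma^a\varphi^{-1}=\sigma^{aq}$ on $V$ for some $a\ge1$. If $V$ has rank at most $n$, the eigenvalues of $\sigma^a$ on each fiber are therefore killed by $q^{n!}-1$. So $\sigma^{a(q^{n!}-1)}-1$ is nilpotent on each fiber, and it is nilpotent by the Cayley--Hamilton theorem.
\end{proof}

In particular, by \cite[Lemma 2.2]{HM} and its proof, every $\ell$-adically continuous representation restricts to a representation in our sense.

The irreducible smooth representations $\tau$ of $P$ in characteristic zero are monomial, so we may realize each on a free $\Lambda_0$-module. For $P'$ open and normal in $P$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
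\Lambda_0[P/P']\cong\prod_{\tau|_{P'}=1}\End_{\Lambda_0}(\tau).
\end{equation}
The stabilizer of the class of $\tau$ in $W_F$ is $W_{E_\tau}$, for a finite tame extension $E_\tau/F$. Over $\mathbb C$ the next lemma is well known.

\begin{lemma}\label{lem:extend}
Each $\tau$ extends to a smooth representation $\tilde\tau$ of $W_{E_\tau}$, with finite image, on the same $\Lambda_0$-module.
\end{lemma}
\begin{proof}
Let $G$ be the absolute Galois group of $E_\tau$. The obstruction to extending $\tau$ to $G$ over $\overline\QQ$ lies in $H^2(G/P,\overline\QQ^\times)$ and is killed by a power of $p$. It vanishes because the Sylow pro-$p$ subgroups of $G/P$ are isomorphic to $\ZZ_p$. Choose an extension $\tilde\tau$. Since $\dim\tau$ is a power of $p$, we may twist it by a character of $G/P$ so that $\det\tilde\tau$ has $p$-power order.

Apply an automorphism of $\overline\QQ$ over $\QQ(\mu_{p^\infty})$ to the matrices of $\tilde\tau$. By Schur's lemma the result is $\chi\tilde\tau$ for a character $\chi$ of $G/P$, and taking determinants gives $\chi^{\dim\tau}=1$. On a Sylow pro-$p$ subgroup of $G$ the trace of $\tilde\tau$ has values in $\QQ(\mu_{p^\infty})$, so the restrictions of $\tilde\tau$ and $\chi\tilde\tau$ to that subgroup are isomorphic. An isomorphism commutes with $\tau(P)$, so it is scalar, and $\chi$ is trivial on the subgroup. Hence $\chi=1$, and the entries of $\tilde\tau(w)$ lie in $\QQ(\mu_{p^\infty})$. By \eqref{eq:fourier} they are $\Lambda_0$-linear combinations of the algebraic integers $\tr\tilde\tau(wx)$, $x\in P$. So they lie in $\Lambda_0$.
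\end{proof}

From now on $\tau$ runs over representatives of the $W_F$-orbits, and we take $\tilde\tau=1$ for $\tau=1$. For a representation $V$ over $R$ put $V_\tau=\Hom_P(\tilde\tau,V)$. By \eqref{eq:fourier} this is isomorphic to a direct summand of the $R$-module $V$. It is a tame representation of $W_{E_\tau}$, and its formation is exact and commutes with base change. The $\tau$-isotypic part of $V$ is $\tilde\tau\otimes V_\tau$, and $W_F^0$ permutes the isotypic parts. This gives a finite decomposition
\begin{equation}\label{eq:blocks}
V\cong\bigoplus_\tau\Ind_{E_\tau/F}(\tilde\tau\otimes_{\Lambda_0}V_\tau).
\end{equation}

Tame representations come from explicit universal ones. For $N$ prime to $p$ and $m\ge1$, put
$$B_{N,m}=\Lambda[\sigma]/(\sigma^N-1)^m,\qquad J=(\sigma^N-1)B_{N,m}.$$
Let $\phi$ be the $\Lambda$-algebra endomorphism $\sigma\mapsto\sigma^q$. On $J^i/J^{i+1}$ it is $q^i$ times an automorphism of finite order, so $\phi$ is an automorphism. Let $A_{N,m}=B_{N,m}[\varphi,\varphi^{-1}]$ be the twisted Laurent polynomial ring, with $\varphi b=\phi(b)\varphi$. Left multiplication makes it a tame representation over itself.

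If $V$ is tame, then $\sigma^{Nq^a}$ is unipotent for some $a$ and some $N$ prime to $p$, and hence so is its conjugate $\sigma^N$. Thus $V$ is an $(A_{N,m},R)$-bimodule for some $(N,m)$, and it is the base change of $A_{N,m}$ along this bimodule.

We turn to $K$-theory. Let $M$ be finitely generated projective over $R$. A Laurent polynomial over $\End_R(M)$ with invertible extreme coefficients acts invertibly on $M\otimes_RR(X)$, as one sees by adding a complement to $M$. Consequently a bimodule $Y$ induces a map $K_1(R(X))\to K_1(R'(X))$, as well as maps on $K_1(R)$ and $K_1(R[X,X^{-1}])$. The Bass--Heller--Swan theorem \cite[III.3.6]{Wb} states that
\begin{equation}\label{eq:BHS}
K_1(R[X,X^{-1}])=\{\text{monomials}\}\oplus\NK^+(R)\oplus\NK^-(R),
\end{equation}
where $\NK^+(R)$ and $\NK^-(R)$ are the kernels of the constant term maps from $K_1(R[X])$ and $K_1(R[X^{-1}])$ to $K_1(R)$.

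\begin{defn}
An \emph{invariant} $\theta$ assigns a class $\theta(V)\in K_1(R)$ to each isomorphism class of representations over each $\Lambda$-algebra $R$, compatibly with base change. It is \emph{monomial} if every $\theta(V_X)$ is a monomial.
\end{defn}

\begin{lemma}\label{lem:formal}
Let $\theta$ be an invariant.
\begin{enumerate}
\item It is multiplicative in short exact sequences.
\item Let $\rho$ be a smooth representation of $W_E$ over $\Lambda_0$ with finite image. If $\theta$ is monomial, then $\theta'(U)=\theta(\Ind_{E/F}(\rho\otimes U))$ is a monomial invariant for $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $0\to V'\to V\to V''\to0$, let $Q\subset\End_R(V)$ be the subalgebra preserving $V'$. Then $Q$ is a representation over itself, and $V$, $V'$, $V''$ are its base changes along the bimodules $V$, $V'$, $V''$. The map $K_1(Q)\to K_1(R)$ defined by $V$ is the product of those defined by $V'$ and $V''$. This proves (1).

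For (2), let $f$ be the residue degree. Since
$$\Ind_{E/F}(\rho\otimes U)_X\cong\Ind_{E/F}(\rho\otimes U_{X^f}),$$
the class $\theta'(U_{X^f})$ is a monomial for every $U$. Write $\theta'(U_X)=y_0(X)y_+(X)y_-(X)$ as in \eqref{eq:BHS}. Let $Z$ be another variable. Then $(U_Z)_{X^f}$ is the base change of $U_X$ along $X\mapsto ZX^f$. This substitution carries the three summands of \eqref{eq:BHS} for $R$ into those for $R[Z,Z^{-1}]$. Hence $y_\pm(ZX^f)=1$, and putting $X=1$ gives $y_\pm=1$.
\end{proof}

\section{Dwork--Langlands--Deligne gamma factors}\label{sec:classical}
In this section representations are smooth, over fields containing $\Lambda_0$. Haar measures give volume one to rings of integers, and the reciprocity map sends geometric Frobenius elements to uniformizers. Deligne's constant $\epsilon_0(V,\psi)=\epsilon(V,\psi)\det(-\Fr\mid V^I)$ is multiplicative and commutes with field embeddings. By \cite[\S\S4--5]{De} it satisfies
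\begin{align}
\epsilon_0(V,\psi(c\,\cdot))&=|c|^{-\dim V}\det V(c)\,\epsilon_0(V,\psi),\label{eq:psi}\\
\epsilon_0(\Ind_{E/F}U,\psi)&=\lambda_{E/F}^{\dim U}\,\epsilon_0(U,\psi_E),\label{eq:ind}
\end{align}
where $\lambda_{E/F}$ is defined by the case $U=1$. The gamma factor is \cite[\S4]{HM}
\begin{equation}\label{eq:classical}
\gamma(V,X,\psi)=\epsilon_0(V_X,\psi)\det(-X\Fr\mid V^I)^{-1}\frac{L(V^\vee,\frac1{qX})}{L(V,X)}.
\end{equation}

If $V$ has finite image and is defined over $\QQ(\mu_{p^\infty})$, then $\epsilon_0(V,\psi)\in\Lambda_0^\times$. Indeed it lies in $\QQ(\mu_{p^\infty})$, and by Brauer induction it is a product of integer powers of $p$, of roots of unity and of Gauss sums, all of which are units of $\Zbar$. In particular $\lambda_{E/F}\in\Lambda_0^\times$.

We need the following special case of the twisting formula.

\begin{thm}[\cite{DH}, Th\'eor\`eme 4.6]\label{thm:DH}
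If $V^P=0$, there is $c\in F^\times$ such that $\epsilon_0(V\otimes U,\psi)=\epsilon_0(V,\psi)^{\dim U}\det U(c)$ for every tame $U$.
\end{thm}

Write $\psi=\psi_0(c_1\,\cdot)$, where $\psi_0|_{\cO_F}$ is inflated from a nontrivial character $\bar\psi$ of $\FF_q$. Let $F_d/F$ be unramified of degree $d$, and let $x_d\in\FF_{q^d}^\times$ be the image of $\sigma$ under the reciprocity map of $F_d$. The $x_d$ are generators, and they are compatible under norms.

Let $\zeta$ be a root of unity of order prime to $p$, and let $d=d(\zeta)$ be the least positive integer with $\zeta^{q^d}=\zeta$. Define
$$g(\zeta)=-\sum_{j=0}^{q^d-2}\zeta^{-j}\,\bar\psi(\tr_{\FF_{q^d}/\FF_q}x_d^j).$$
We have $g(\zeta^q)=g(\zeta)$ and $g(1)=1$. For a nonzero scalar $t$, let $V_{\zeta,t}=\Ind_{F_d/F}\xi$, where $\xi$ is the tame character with $\xi(\sigma)=\zeta$ and $\xi(\varphi^d)=t$. Over an algebraically closed field these are the irreducible tame representations. The element $\sigma$ acts with the distinct eigenvalues $\zeta^{q^i}$, $0\le i<d$, and $\varphi$ permutes the eigenlines cyclically.

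\begin{lemma}\label{lem:tamevalue}
We have $\epsilon_0(V_{\zeta,t},\psi_0)=(-q)^{-d}g(\zeta)$.
\end{lemma}
\begin{proof}
For any tame character $\xi$ of $F_d^\times$, ramified or not, $\epsilon_0(\xi,\psi_0\circ\tr)$ is the integral of $\xi^{-1}(x)\psi_0(\tr x)$ over $\cO_{F_d}^\times$. This is $-q^{-d}g(\zeta)$ for the character above, and $-q^{-d}$ for an unramified character. As $\Ind_{F_d/F}1$ is a sum of $d$ unramified characters, $\lambda_{F_d/F}=(-1)^{d-1}$. Now apply \eqref{eq:ind}.
\end{proof}

\section{Interpolating Gauss sums}\label{sec:gauss}
Let $\Omega$ be an algebraic closure of the fraction field of $\Lambda$. The rings $B_{N,m}$ form an inverse system, with $N$ ordered by divisibility.

\begin{defn}
A \emph{Gauss system} over $\Lambda$ is an inverse system of invertible $B_{N,m}$-modules $\cL_{N,m}$, with compatible $\phi$-semilinear bijections $\Phi$, such that:
\begin{enumerate}
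\item the transition maps induce isomorphisms $\cL_{N',m'}\otimes B_{N,m}\cong\cL_{N,m}$;
\item for $\zeta\in\mu_N(\Omega)$, the map $\Phi^{d(\zeta)}$ acts on the fiber at $\sigma=\zeta$ by $g(\zeta)$.
\end{enumerate}
A \emph{gamma function} over $\Lambda$ is a unit $\Gamma$ of $\varprojlim B_{N,m}$ such that $\prod_{i=0}^{d(\zeta)-1}\Gamma(\zeta^{q^i})=g(\zeta)$ for all $\zeta$.
\end{defn}

A gamma function gives the Gauss system $\cL_{N,m}=B_{N,m}$, $\Phi=\Gamma\phi$. The definitions make sense over any domain containing $\ZZ[1/p,\mu_p]$.

\begin{prop}[cf.\ \cite{An}]\label{prop:ladic}
For $\ell\neq p$ there is a gamma function $\Gamma_\ell$ over each local factor $O$ of $\ZZ_\ell\otimes\ZZ[\mu_p]$.
\end{prop}
\begin{proof}
We use the standard results of \cite{SGA}. Let $\mathcal A$ be the Artin--Schreier sheaf of $O$-modules on $\mathbb G_m$ over $\FF_q$ with trace function $\bar\psi$. For $N=q^d-1$, let $[N]$ be the covering $y\mapsto y^N$ of $\mathbb G_m$, and put
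$$H_N=H^1_c(\mathbb G_{m,\overline\FF_q},[N]^*\mathcal A)=H^1_c(\mathbb G_{m,\overline\FF_q},[N]_*O\otimes\mathcal A).$$
An element $\eta\in\FF_{q^d}^\times$ acts by the pullback $\eta^*$ along $y\mapsto\eta y$. Let $\sigma$ act by $(x_d^{-1})^*$. Then $[N]_*O\otimes\mathcal A$ is geometrically a lisse sheaf of free rank one modules over $B=O[\sigma]/(\sigma^N-1)$. Its $R\Gamma_c$ is a perfect complex of $B$-modules whose formation commutes with change of coefficients.

Over a residue field of $B$ we obtain a sheaf of rank one that is tame at $0$ and has Swan conductor one at $\infty$. Its $H_c^0$ and $H^2_c$ vanish, and its $H_c^1$ has dimension one by the Grothendieck--Ogg--Shafarevich formula. So $R\Gamma_c$ is concentrated in degree one, and $H_N$ is free of rank one over the semilocal ring $B$. For $N\mid N'$, the trace map identifies $H_{N'}\otimes B$ with $H_N$, because the $x_d$ are compatible under norms. We may thus choose compatible generators $h_N$.

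The geometric Frobenius $\Fr$ is bijective on $H_N$, commutes with the trace maps, and satisfies $\sigma\Fr=\Fr\sigma^q$. Write $\Fr h_N=\Gamma_\ell h_N$. This defines a unit $\Gamma_\ell$ of $\varprojlim O[\sigma]/(\sigma^N-1)$, and $\Fr^d$ acts on $H_N$ by $\prod_{i=0}^{d-1}\phi^{-i}(\Gamma_\ell)$.

The equation $y^{q^d}=\eta y$ has $N$ solutions in $\mathbb G_m$, and they satisfy $y^N=\eta$. By the trace formula, $\Fr^d(\eta^{-1})^*$ has trace $-N\bar\psi(\tr\eta)$ on $H_N$. So on the line where $\eta^*$ acts by a character $\chi(\eta)$, the eigenvalue of $\Fr^d$ is $-\sum_\eta\chi(\eta)\bar\psi(\tr\eta)$. On the line $\sigma=\zeta$, with $d(\zeta)=d$, this is $g(\zeta)$.

Finally, $\sigma$ has finite order prime to $p$ in $O[\sigma]/(\ell^r,(\sigma^N-1)^m)$ for every $r$. Hence $\Gamma_\ell$ has compatible images in all the rings $O[\sigma]/(\sigma^N-1)^m$.
\end{proof}

For $n$ prime to $p$, let $D_n=\QQ(\zeta_n)$ be the $n$th cyclotomic field. Let $\phi$ act on it by $\zeta_n\mapsto\zeta_n^q$, with order $d=d(\zeta_n)$. The sum $g_n=g(\zeta_n)$ lies in the field $\QQ(\mu_p)\otimes D_n^\phi$. In the tensor products below, $\phi$ acts only on the factor $D_n$.

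\begin{lemma}\label{lem:norm}
Condition (a) of Theorem \ref{threshold} holds if and only if, for every $n$, the element $g_n$ is a norm from $\cK\otimes_\QQ D_n$ to $\cK\otimes_\QQ D_n^\phi$.
\end{lemma}
\begin{proof}
Put $M=\QQ(\mu_p)\otimes D_n$, and let $\alpha_n$ be the class of the cyclic algebra $(M/M^\phi,\phi,g_n)$ in the Brauer group of $M^\phi$. It is killed by $d$. The norm condition says that $\alpha_n$ splits over every factor of $\cK\otimes D_n^\phi$. By Proposition \ref{prop:ladic}, $\alpha_n$ splits at every finite place not above $p$.

Assume (a). The space of places of $\cK$ above $p$ is compact. So there is a number field $\cK'\subset\cK$, containing $\mu_{p^2}$, whose local degrees above $p$ are all divisible by $d\,[M^\phi:\QQ]$. Each factor of $\cK'\otimes D_n^\phi$ is totally imaginary, and its local degrees over $M^\phi$ above $p$ are divisible by $d$. It therefore splits $\alpha_n$ at every place, and hence globally.

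Conversely, fix $\cK\to\overline\QQ_p$ and $d\ge2$, and take $n=q^d-1$. Embed $D_n$ in $\overline\QQ_p$ by sending $\zeta_n$ to a Teichm\"uller lift of $x_d$. Let $\QQ_q$ be the unramified extension of $\QQ_p$ with residue field $\FF_q$. The completion of $M/M^\phi$ is the unramified extension of degree $d$ of $\QQ_q(\mu_p)$. By Stickelberger's theorem $g_n$ has valuation $v(p)/(p-1)$, so it is a uniformizer of $\QQ_q(\mu_p)$. Hence $\alpha_n$ has order exactly $d$ at this place. If $\cK\QQ_q$ splits it, then $d$ divides $[\cK\QQ_q:\QQ_q(\mu_p)]$, which divides $[\cK\QQ_p:\QQ_p]$.
\end{proof}

\begin{prop}\label{prop:glue}
If $\cK$ satisfies (a), there is a Gauss system over $\cO_\cK[1/p]$.
\end{prop}
\begin{proof}
The substitutions $\sigma=\zeta_n\exp(z)$ give isomorphisms
\begin{equation}\label{eq:expand}
\QQ[\sigma]/(\sigma^N-1)^m\cong\prod_{n\mid N}D_n[z]/(z^m).
\end{equation}
They commute with the transition maps, and with $\phi$ if we set $\phi(z)=qz$. We make our choices separately for each $n$, so that no compatibility has to be arranged.

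By Lemma \ref{lem:norm}, choose a number field $\cK_n\subset\cK$ containing $\mu_p$, and $u_n\in(\cK_n\otimes D_n)^\times$ of norm $g_n$. For $\ell\ne p$, the gamma functions $\Gamma_\ell$ give a unit $\Gamma_{\ell,n}$ of $(\QQ_\ell\otimes\cK_n\otimes D_n)[[z]]$ whose constant term has norm $g_n$. We claim that this ring has a unit $y_{\ell,n}$ with
\begin{equation}\label{eq:y}
u_n\,\phi(y_{\ell,n})=\Gamma_{\ell,n}\,y_{\ell,n}.
\end{equation}
Hilbert's Theorem 90 provides the constant term. After dividing by it, we must solve $\phi(y)=hy$ for $y=1+\sum_{i\ge1} y_iz^i$, where $h=1+\sum_{i\ge1} h_iz^i$ is given. The equations are
$$(q^i\phi-1)y_i=h_i+\sum_{0<j<i}h_{i-j}y_j.$$
They have a unique solution, because the operator $q^i\phi-1$ divides the integer $q^{id}-1$.

For almost all $\ell$, the element $u_n$ is a unit of the semilocal ring $\ZZ_\ell\otimes\cO_{\cK_n}\otimes\ZZ[\zeta_n]$, and this ring is Galois over its $\phi$-invariants. For such $\ell$ we use Theorem 90 for this ring, and choose the constant term of $y_{\ell,n}$ to be one of its units. The recursion then shows that each coefficient of $y_{\ell,n}$ is integral for almost all $\ell$.

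Now fix $(N,m)$. Choose a number field $\cK'\subset\cK$ containing $\cK_n$ for all $n\mid N$, and put $B'=\cO_{\cK'}[1/p][\sigma]/(\sigma^N-1)^m$. By \eqref{eq:expand} we have units
$$u=(u_n)_{n\mid N}\in(B'\otimes\QQ)^\times,\qquad y_\ell=(y_{\ell,n})_{n\mid N}\in(B'\otimes\QQ_\ell)^\times.$$
The evident lattices on the two sides of \eqref{eq:expand} agree at almost all $\ell$, so $y_\ell\in(B'\otimes\ZZ_\ell)^\times$ for almost all $\ell$. Therefore
$$\cL'=\{x\in B'\otimes\QQ:\ x\in y_\ell(B'\otimes\ZZ_\ell)\text{ for all }\ell\ne p\}$$
is a $\ZZ[1/p]$-lattice with $\cL'\otimes\ZZ_\ell=y_\ell(B'\otimes\ZZ_\ell)$. In particular it is an invertible $B'$-module. Put $\Phi(x)=u\phi(x)$. By \eqref{eq:y} we have $\Phi(y_\ell b)=y_\ell\Gamma_\ell\phi(b)$, so $\Phi$ is a bijection of $\cL'$. On the fiber at $\zeta_n$, the map $\Phi^d$ is the norm of $u_n$, which is $g_n$.

Let $\cL_{N,m}\subset B_{N,m}\otimes\QQ$ be obtained from $\cL'$ by extending scalars to $\cO_\cK[1/p]$. It does not depend on $\cK'$. The transition maps preserve $u$ and every $y_\ell$. So they commute with $\Phi$ and carry $\cL_{N',m'}$ onto $\cL_{N,m}$. A surjection of invertible modules is an isomorphism, which completes the proof.
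\end{proof}

A large ring $\Lambda$ has the following property.
\begin{itemize}
\item[(U)] Every polynomial over $\Lambda$ whose coefficients generate the unit ideal takes a unit value.
\end{itemize}
For a discrete valuation ring this holds because the residue field contains $\mu_{p^\infty}$ and so is infinite. For $\overline\ZZ$ it is a theorem of Skolem \cite{Sk}; the case of several variables reduces to that of one by a substitution $x_i=x^{a^i}$ with $a$ large. It follows for $\Zbar$ on dividing by a generator of the fractional $\overline\ZZ$-ideal spanned by the coefficients.

\begin{lemma}\label{lem:large}
Let $\Lambda$ be large, and let $B$ be a commutative $\Lambda$-algebra that is free of finite rank. Then finitely generated projective $B$-modules of constant rank are free, $K_1(B)=B^\times$, and the units of any quotient of $B$ lift to units of $B$.
\end{lemma}
\begin{proof}
Let $h$ be a polynomial over $B$ whose values generate the unit ideal. For each maximal ideal $\fm$ of $\Lambda$, the Chinese remainder theorem shows that $h$ takes a unit value on the Artinian ring $B/\fm B$. So (U) applies to $N_{B/\Lambda}\circ h$, written in coordinates over $\Lambda$, and $h$ takes a unit value on $B$. By \cite{MW}, this property implies the first claim. Applied to polynomials $a+bx$, it says that $B$ has stable range one, which implies the other two.
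\end{proof}

\begin{cor}\label{cor:gamma}
There is a gamma function over every large ring.
\end{cor}
\begin{proof}
For a complete discrete valuation ring, use Proposition \ref{prop:ladic}. For $\Zbar$, take the Gauss system of Proposition \ref{prop:glue}. By Lemma \ref{lem:large} we can choose compatible generators $h$ of the $\cL_{N,m}$, successively along a cofinal sequence. Define $\Gamma$ by $\Phi h=\Gamma h$.
\end{proof}

\section{Interpolating $\epsilon_0(V,\psi)$}\label{sec:eps}
For $\tau\neq1$, let $c_\tau\in E_\tau^\times$ be given by Theorem \ref{thm:DH} for $\tilde\tau$ and $\psi_{E_\tau}$, and put
$$\epsilon_\tau=\epsilon_0(\Ind_{E_\tau/F}\tilde\tau,\psi)\in\Lambda_0^\times.$$
For $\tau=1$ we have already defined $c_1$, and we put $\epsilon_1=-q^{-1}|c_1|^{-1}$. For every $\tau$, choose $w_\tau\in W^0_{E_\tau}$ with the same image as $c_\tau$ in the quotient of $E_\tau^\times$ by the principal units. This is possible because $W_{E_\tau}^0$ is dense.

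Let $(\cL,\Phi)$ be a Gauss system and $U$ a tame representation over $R$. Put $\cL\otimes U=\cL_{N,m}\otimes_{B_{N,m}}U$ for any sufficiently large $(N,m)$. This is a finitely generated projective $R$-module that does not depend on $(N,m)$. It carries the $R$-linear automorphism $\Phi\otimes\varphi$. For any representation $V$, define
\begin{equation}\label{eq:def}
\epsilon_0(V,\psi)=\frac{[\Phi\otimes\varphi\mid\cL\otimes V^P]}{[\varphi\mid V^P]}\ \prod_\tau[\epsilon_\tau w_\tau\mid V_\tau]\in K_1(R).
\end{equation}

\begin{prop}\label{prop:exist}
Formula \eqref{eq:def} defines a monomial invariant. On smooth representations over fields of characteristic zero it is Deligne's constant.
\end{prop}
\begin{proof}
Each module and each automorphism in \eqref{eq:def} commutes with base change. Replacing $V$ by $V_X$ multiplies each automorphism by a power of $X$. So we have a monomial invariant.

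For the second claim, Lemma \ref{lem:formal} lets us assume that $V$ is irreducible over an algebraically closed field. If $V=\Ind_{E_\tau/F}(\tilde\tau\otimes U)$ with $\tau\ne1$ and $U$ tame, then \eqref{eq:def} is $\epsilon_\tau^{\dim U}\det U(c_\tau)$. This is Deligne's constant by \eqref{eq:ind} and Theorem \ref{thm:DH}.

Otherwise $V=V_{\zeta,t}$. Then $\cL\otimes V$ is a sum of $d$ lines permuted cyclically by $\Phi\otimes\varphi$, and $(\Phi\otimes\varphi)^d=g(\zeta)t$. So the fraction in \eqref{eq:def} is $g(\zeta)$. The remaining factor is $(-q)^{-d}|c_1|^{-d}\det V(c_1)$. We conclude by Lemma \ref{lem:tamevalue} and \eqref{eq:psi}.
\end{proof}

Suppose now that the Gauss system comes from a gamma function $\Gamma$. Fix a basis of each $\tau$, with first vector $v_\tau$. Using \eqref{eq:fourier}, define $e_\tau,b_\tau\in\varprojlim\Lambda_0[P/P']$ as follows. On $\tau$, the element $e_\tau$ is the coordinate projection onto $\Lambda_0v_\tau$, and $b_\tau$ is $\tilde\tau(w_\tau)^{-1}$. Both are zero on all other irreducible representations of $P$. Put
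\begin{equation}\label{eq:u}
\bu=\epsilon_1w_1\Gamma(\sigma)e_1+\sum_{\tau\neq1}\epsilon_\tau w_\tau b_\tau e_\tau+\Big(1-\sum_\tau e_\tau\Big).
\end{equation}
On a given representation the sums are finite and $\Gamma$ acts through a polynomial. So $\bu$ lies in the completed group ring.

\begin{prop}\label{prop:u}
The element $\bu$ acts invertibly on every representation $V$, and $\epsilon_0(V,\psi)=[\bu\mid V]$.
\end{prop}
\begin{proof}
Evaluation at $v_\tau$ identifies $V_\tau$ with $e_\tau V$. For $h\in V_\tau$ we have
$$(w_\tau h)(v_\tau)=w_\tau\, h(\tilde\tau(w_\tau)^{-1}v_\tau)=w_\tau b_\tau\,h(v_\tau).$$
So for $\tau\ne1$, the element $\bu$ preserves $e_\tau V$ and acts on it as $\epsilon_\tau w_\tau$ acts on $V_\tau$. It acts on $e_1V=V^P$ by $\epsilon_1w_1\Gamma(\sigma)$, and on the complement $(1-\sum e_\tau)V$ by the identity. Since $\Phi\otimes\varphi=\Gamma(\sigma)\varphi$, this gives \eqref{eq:def}.
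\end{proof}

\section{Uniqueness of $\epsilon_0(V,\psi)$}\label{sec:unique}
In this section $\Lambda$ is large. Classes in $K_1$ are not in general detected by determinants, so uniqueness does not follow from the density of characteristic zero points. We prove instead the following.

\begin{thm}\label{thm:unique}
A monomial invariant that is trivial on all smooth representations over $\Omega$ is trivial.
\end{thm}

We use two published results. The first was proved by Weiss \cite{We} over $\ZZ_p$.

\begin{thm}[\cite{MSZ}, Theorem 1.2]\label{thm:weiss}
Let $O$ be a complete discrete valuation ring of characteristic zero and residue characteristic $\ell$. Let $G$ be a finite $\ell$-group, $C$ a normal subgroup, and $M$ an $O[G]$-lattice of finite rank. If $M$ is free over $O[C]$ and $M^C$ is a permutation module, then $M$ is a permutation module.
\end{thm}

\begin{thm}[\cite{FH}]\label{thm:FH}
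Let $A=B[\varphi,\varphi^{-1}]$ be the Laurent polynomial ring twisted by an automorphism $\phi$ of a ring $B$. Let $\mathcal N^+$ and $\mathcal N^-$ be the images in $K_1(A)$ of the kernels of the constant term maps from $K_1(B[\varphi])$ and $K_1(B[\varphi^{-1}])$ to $K_1(B)$. There is an exact sequence
$$K_1(B)\to K_1(A)/\mathcal N^+\mathcal N^-\to K_0(B)^\phi,$$
in which $[\varphi\mid eA]$ maps to $[eB]$ for each $\phi$-invariant central idempotent $e$ of $B$.
\end{thm}

The main step is that a unit with trivial products over all orbits is a coboundary.

\begin{lemma}\label{lem:coboundary}
Let $\phi$ be an automorphism of a finite abelian group $C$, and let $u\in\Lambda[C]^\times$. Suppose that $\prod_{\chi\in\mathfrak o}\chi(u)=1$ for every $\phi$-orbit $\mathfrak o$ of characters $C\to\Omega^\times$. Then $u=v/\phi(v)$ for some $v\in\Lambda[C]^\times$.
\end{lemma}
\begin{proof}
Put $\Theta(v)=u\phi(v)$. We seek a unit fixed by $\Theta$. We have $\Theta^r=u_r\phi^r$, where $u_r=u\phi(u)\cdots\phi^{r-1}(u)$. The pair $(u_r,\phi^r)$ again satisfies the hypothesis, since each of its orbit products is a power of an orbit product for $(u,\phi)$. In particular $\phi^r=1$ implies $\Theta^r=1$. Also, $u$ has augmentation $1$.

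In the first three steps, $\Lambda$ is replaced by any complete discrete valuation ring $O$ of characteristic zero and residue characteristic $\ell$ that contains the values of the characters of $C$.

\emph{Step 1: $C$ and $\phi$ have $\ell$-power order.} The $\ell$-group $C\rtimes\langle\phi\rangle$ acts on $M=O[C]$, with $C$ acting by multiplication and $\phi$ by $\Theta$. The module $M^C$ is spanned by $\sum_{c\in C}c$, which is fixed by $\Theta$. By Theorem \ref{thm:weiss}, $M$ has a basis permuted by $C$ and $\Theta$. As $M^C$ has rank one, this basis is a single orbit $Cv$. Thus $v$ is a unit, and $u\phi(v)=cv$ for some $c\in C$. For every $\phi$-invariant character $\chi$ we get $\chi(c)=\chi(u)=1$. Hence $c=c'/\phi(c')$ for some $c'\in C$, and $\Theta$ fixes $c'v$.

\emph{Step 2: $C$ has $\ell$-power order.} Let $r$ be the prime-to-$\ell$ part of the order of $\phi$. By Step 1 there is a unit $v$ fixed by $\Theta^r$. The element $\sum_{i=0}^{r-1}\Theta^iv$ is fixed by $\Theta$, and its augmentation is $r$ times that of $v$. It is therefore a unit of the local ring $O[C]$.

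\emph{Step 3: $C$ is arbitrary.} Write $C=C_\ell\times C'$, with $C_\ell$ the $\ell$-part. Then $O[C]$ is a product of copies of $O[C_\ell]$ indexed by the characters of $C'$, and $\Theta$ permutes the factors. Take a factor whose orbit has length $r$. On it, $(u_r,\phi^r)$ satisfies the hypothesis, so by Step 2 it has a unit $v$ fixed by $\Theta^r$. Then $\sum_{i=0}^{r-1}\Theta^iv$ is a $\Theta$-fixed unit of the product of the factors in that orbit. Now add over the orbits.

\emph{Step 4: $\Lambda$ is large.} The coefficients of $u^{\pm1}$ lie in a Dedekind subring $\Lambda'$, which is either $\Lambda$ or $\cO_{\cK'}[1/p]$ for a number field $\cK'$. Let $v_1,\dots,v_s$ generate the kernel of $\Theta-1$ on $\Lambda'[C]$, and put
$$h(x_1,\dots,x_s)=N_{\Lambda'[C]/\Lambda'}(x_1v_1+\dots+x_sv_s).$$
Given a maximal ideal $\fm$ of $\Lambda'$, choose $O$ as above dominating $\Lambda'_\fm$. By flatness the $v_i$ generate the kernel of $\Theta-1$ on $O[C]$. By Step 3, $h$ takes a unit value on $O^s$, so $h$ is nonzero modulo $\fm$. Thus the coefficients of $h$ generate the unit ideal. By (U), $h$ takes a unit value on $\Lambda^s$, and this gives the required unit.
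\end{proof}

The next lemma deals with unipotent monodromy.

\begin{lemma}\label{lem:unipotent}
Given $(N,m)$, there is a multiple $N'$ of $N$, prime to $p$, such that every element of $1+(\sigma^{N'}-1)B_{N,m}$ has the form $\phi(v)/v$ with $v\in B_{N,m}^\times$.
\end{lemma}
\begin{proof}
The module $J$ and the map $\phi$ are defined over $\ZZ[1/p]$. The eigenvalues of $\phi$ on $J$ are roots of unity times positive powers of $q$. So there is an integer $\delta\ge1$ with $\delta J\subset(\phi-1)J$. Put $c=m!$. If $u\in1+c\delta J$, then $\log u\in c\delta J$, so $\log u=(\phi-1)y$ with $y\in cJ$. Then $v=\exp y$ lies in $1+J$, and $u=\phi(v)/v$.

Let $a$ be the prime-to-$p$ part of $c^2\delta$, and put $N'=Na$. For $0<i<m$, the number $\binom ai=\frac ai\binom{a-1}{i-1}$ is divisible by $c\delta$ in $\ZZ[1/p]$. Hence $\sigma^{N'}-1=\sum_{0<i<m}\binom ai(\sigma^N-1)^i$ lies in $c\delta J$.
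\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\theta$ be such an invariant. By \eqref{eq:blocks} and Lemma \ref{lem:formal}, and after replacing $F$ by $E_\tau$, it suffices to show that $\theta$ is trivial on tame representations. By base change it suffices to treat the representations $A_{N,m}$.

Write $A=A_{N,m}$ and $B=B_{N,m}$. By Lemma \ref{lem:large}, $K_1(B)=B^\times$, and $K_0(B)^\phi$ is generated by the classes $[eB]$ of the minimal nonzero $\phi$-invariant idempotents $e$. By Theorem \ref{thm:FH},
$$\theta(A)=[u]\cdot\prod_e[\varphi\mid eA]^{k_e}\cdot\nu_+\nu_-,\qquad u\in B^\times,\quad k_e\in\ZZ,\quad\nu_\pm\in\mathcal N^\pm.$$

The twist $A_X$ is the base change of $A$ along the homomorphism $\Delta:A\to A[X,X^{-1}]$ that fixes $B$ and sends $\varphi$ to $X^{-1}\varphi$. The map $\Delta$ sends $[u]$ and $[\varphi\mid eA]$ to monomials. It sends $\nu_+$ into $\NK^-(A)$, because it maps $B[\varphi]$ to $A[X^{-1}]$ and preserves constant terms. Likewise it sends $\nu_-$ into $\NK^+(A)$. Since $\theta(A_X)$ is a monomial, \eqref{eq:BHS} gives $\Delta(\nu_\pm)=1$. Putting $X=1$ gives $\nu_\pm=1$.

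Now base change to $V_{\zeta,t}$, for $\zeta\in\mu_N(\Omega)$ and $t\in\Omega^\times$. If $e$ is the idempotent with $e(\zeta)=1$, we obtain
$$1=\big((-1)^{d-1}t\big)^{k_e}\prod_{i=0}^{d-1}u(\zeta^{q^i}).$$
Every $e$ occurs for some $\zeta$, because $B$ is torsion-free, and $t$ is arbitrary. So all $k_e$ vanish. Thus $\theta(A_{N,m})=[u]$ for a unit $u$ with trivial orbit products, and this holds for every $(N,m)$.

Fix $(N,m)$, take $N'$ as in Lemma \ref{lem:unipotent}, and write $\theta(A_{N',m})=[u']$ in this way. An element $\phi(v)/v=\varphi v\varphi^{-1}v^{-1}$ is a commutator, so its class in $K_1$ is trivial. Apply Lemma \ref{lem:coboundary} to the image of $u'$ in the group ring $B_{N',1}$, and lift $v$ to $B_{N',m}$. This lets us assume that $u'\equiv1$ modulo $\sigma^{N'}-1$. By Lemma \ref{lem:unipotent}, the image of $u'$ in $A_{N,m}$ is then a commutator. Hence $\theta(A_{N,m})=1$.
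\end{proof}

The word ``monomial'' cannot be removed from Theorem \ref{thm:unique}.

\begin{prop}\label{prop:need3}
Suppose $\ell\mid q-1$ and $\Lambda=W(k)[\mu_{\ell^2}]$. There is a nontrivial invariant which is trivial over all $\Lambda\otimes\QQ$-algebras.
\end{prop}
\begin{proof}
Let $\varpi$ be a uniformizer, and put $Q_r=\{(x,y)\in\Lambda^2:x\equiv y\bmod\varpi^r\}$. There is an exact Mayer--Vietoris sequence \cite[Theorem 6.4]{Mi}
$$K_2(\Lambda[T])^2\to K_2((\Lambda/\varpi^r)[T])\xrightarrow{\ \partial\ }K_1(Q_r[T])\to K_1(\Lambda[T])^2.$$
Let $s_r\in K_2((\Lambda/\varpi^r)[T])$ be the Dennis--Stein symbol $\langle\varpi T,T\rangle$. Let $e\in B_{N,m}\otimes\QQ$ be the idempotent supported at $\sigma=1$. For large $r$, the rules $(x,y)\mapsto xe+y(1-e)$ and $T\mapsto\varphi$ define a homomorphism $Q_r[T]\to A_{N,m}$. The image of $\partial s_r$ in $K_1(A_{N,m})$ is independent of $r$ and compatible with the transition maps. Its base change along the bimodule $V^P$ defines an invariant $\theta(V)$. Over a $\QQ$-algebra the action of $Q_r[T]$ extends to $\Lambda[T]^2$, so $\theta(V)=1$ there.

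Let $\zeta\in\Lambda$ have order $\ell$, so that $(1-\zeta)=(\varpi^\ell)$. Let $V$ be the tame character over $Q_\ell[T,T^{-1}]$ with $\sigma\mapsto(1,\zeta)$ and $\varphi\mapsto T$. Then $\theta(V)$ is the image of $\partial s_\ell$, and $K_1(Q_\ell[T])$ injects into $K_1(Q_\ell[T,T^{-1}])$ by \eqref{eq:BHS}. Since $K_2(\Lambda[T])=K_2(\Lambda)$, it remains to see that $s_\ell$ does not come from $K_2(\Lambda/\varpi^\ell)$. Over the local ring $k(T)[\varpi]/(\varpi^\ell)$ it becomes the Steinberg symbol $\{1-\varpi T^2,T\}$. Its image under $d\log$ is a unit multiple of $d\varpi\wedge dT$, which is nonzero. On the other hand $k[\varpi]/(\varpi^\ell)$ has no nonzero $2$-forms over $k$.
\end{proof}

\section{Interpolating the ratio of $L$-functions}\label{sec:ratio}
The element $\beta$ is a unit of every $B_{N,m}$. Indeed, if $\beta(\zeta)=0$ and $\zeta^N=1$ in a field, then $\zeta^q=1$, so $\zeta=1$ and $q=0$ in that field. Thus \eqref{eq:E} makes sense. The class $\cE(V,X)$ commutes with base change and is multiplicative in short exact sequences.

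For a tame representation $M$, consider the complex
$$C(M)=\big[M\to Z^1(I^0/P,M)\big]$$
in degrees $0$ and $1$, with its natural action of $W_F^0$. The group $I^0/P$ is the union of the cyclic groups generated by the elements $\sigma^{1/q^j}$. A cocycle is thus a sequence of values subject to $c(\sigma^{1/q^j})=\phi^{-j-1}(\beta)\,c(\sigma^{1/q^{j+1}})$. Since $\beta$ is a unit, $c\mapsto c(\sigma)$ identifies $Z^1$ with $M$. The differential becomes $\sigma-1$, and $\varphi$ acts in degree one by $\beta^{-1}\varphi$. Therefore
\begin{equation}\label{eq:torsion}
\cE(V,X)=[1-X^{-1}\varphi\mid C(V^P)\otimes_RR(X)],
\end{equation}
where the class of an automorphism of a complex is the alternating product of its classes in each degree. This is the Whitehead torsion of the automorphism. So it depends only on the homotopy class, and it is preserved by equivariant quasi-isomorphisms of bounded complexes of finitely generated projective modules.

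\begin{prop}\label{prop:ratio}
\begin{enumerate}
\item If $V$ is smooth over a field of characteristic zero, then
$$\cE(V,X)=\det(-X\Fr\mid V^I)^{-1}\frac{L(V^\vee,\frac1{qX})}{L(V,X)}.$$
\item If $E/F$ has residue degree $f$, then $\cE(\Ind_{E/F}U,X)=\cE(U,X^f)$ for every representation $U$ of $W_E$ over $R$.
\end{enumerate}
\end{prop}
\begin{proof}
In (1), $C(V^P)$ is the sum of $C(V^I)$ and an acyclic complex, and $\beta=q$ on $V^I$. So
$$\cE(V,X)=\frac{\det(1-(X\Fr)^{-1}\mid V^I)}{\det(1-(qX\Fr)^{-1}\mid V^I)},$$
which is the stated expression.

For (2), the representation $(\Ind_{E/F}U)^P$ is induced from the representation $U^{P_E}$ of $W_E^0/P_E$. It equals $\bigoplus_{j=0}^{f-1}\varphi^jM$, where $M$ is the induction of $U^{P_E}$ to $I^0W_E^0/P$. As an $I^0/P$-module, $M$ is induced from $I_E^0/P_E$. The element $\varphi$ permutes the complexes $C(\varphi^jM)$ cyclically, so row operations turn \eqref{eq:torsion} into the class of $1-X^{-f}\varphi^f$ on $C(M)$.

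An element $x\in I^0$ acts on $C(M)$ by a map homotopic to the identity, the homotopy being $c\mapsto c(x)$. As $\varphi^f\in I^0\varphi_E$, we may replace $\varphi^f$ by $\varphi_E$. By Shapiro's lemma, the projection $M\to U^{P_E}$ and restriction of cocycles give a $\varphi_E$-equivariant quasi-isomorphism from $C(M)$ to the complex $C(U^{P_E})$ formed for $E$. Now apply \eqref{eq:torsion} for $E$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
Let $\epsilon_0$ be any invariant. By \eqref{eq:classical} and Proposition \ref{prop:ratio}(1), property (2) holds if and only if $\epsilon_0$ is Deligne's constant on smooth representations over all fields of characteristic zero. In one direction one puts $X=1$, and in the other one applies the hypothesis to $V_X$ over the field $R(X)$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Corollary \ref{cor:gamma} and Propositions \ref{prop:exist} and \ref{prop:u} give classes with properties (1), (2), (3) and (6). The quotient of two invariants with properties (1)--(3) is trivial by Theorem \ref{thm:unique}. Property (4) follows from Lemma \ref{lem:formal}(1) and the multiplicativity of $\cE$.

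By Lemma \ref{lem:formal}(2) and \eqref{eq:ind}, the rule
\begin{equation}\label{eq:forE}
U\longmapsto\lambda_{E/F}^{-U}\ \epsilon_0(\Ind_{E/F}U,\psi)
\end{equation}
has properties (1)--(3) for $E$ and $\psi_E$. By uniqueness it equals $\epsilon_0(U,\psi_E)$. Applying this to $U_{X^f}$ and using Proposition \ref{prop:ratio}(2) gives (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Assume (a). Propositions \ref{prop:glue} and \ref{prop:exist} give $\epsilon_0$ for $F$. For $E/F$, define $\epsilon_0(U,\psi_E)$ by \eqref{eq:forE}. Properties (1)--(5) follow as above. By transitivity of induction, (5) also holds for each tower $E'/E$ over $F$. So (a) implies (b), and (b) clearly implies (c).

Assume (c). We verify the norm condition of Lemma \ref{lem:norm}. It is trivial for $n=1$. Fix $n>1$ and a field factor $\kappa$ of $\cK\otimes D_n^\phi$, and put $D=\kappa\otimes_{D_n^\phi}D_n$. Form the twisted Laurent series rings
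$$R=D((\varphi)),\qquad R'=(D\otimes_\kappa\kappa(X))((\varphi)).$$
With $t=\varphi^d$, these are central simple algebras of degree $d$ over $\kappa((t))$ and $\kappa(X)((t))$, and $R'$ is obtained from $R$ by extending the center. The matrices inverted in $R(X)$ have nonzero reduced norm, so there is a homomorphism $R(X)\to R'$.

Let $V=R$, with $\sigma$ and $\varphi$ acting by left multiplication by $\zeta_n$ and $\varphi$. Let $Y$ be the simple $R$-module over an algebraic closure of $\kappa((t))$. Base change along $Y$ is the reduced norm on $K_1(R(X))$, and it takes $V$ to a representation $V_{\zeta,t}$ with $\zeta$ of order $n$ and $g(\zeta)=g_n$. By (1) and (2), the classical factor $\gamma(V_{\zeta,t},X,\psi)$ is therefore the reduced norm of an element of $K_1(R')$. Since $V_{\zeta,t}$ has no inertial invariants, Lemma \ref{lem:tamevalue} and \eqref{eq:psi} give
$$\gamma(V_{\zeta,t},X,\psi)=g_n\cdot\det\big(\epsilon_1w_1\mid(V_{\zeta,t})_X\big).$$
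The second factor is the reduced norm of a unit of $R'$. Hence $g_n$ is a reduced norm from $K_1(R')$.

The algebra $D$ is a product of $r$ copies of a cyclic field extension $D'$ of $\kappa$, and $D$ and $D'$ have the same norm group in $\kappa^\times$. The algebra $R'$ is the ring of $r\times r$ matrices over the division algebra $D'(X)((\varphi^r))$. An element of the latter with lowest term $u\varphi^{rj}$ has reduced norm
$$(\pm t)^j\big(N_{D'(X)/\kappa(X)}(u)+O(t)\big).$$
It follows that $g_n=N_{D'(X)/\kappa(X)}(u)$ for some $u$. Taking leading coefficients in $X$ shows that $g_n$ is a norm from $D'$, and hence from $D$. By Lemma \ref{lem:norm}, (a) holds.
\end{proof}

We end by comparing with the commutative theory. Part (2) below is close to what can be extracted from \cite{HM} and \cite{DHKM}. We include it to show that determinants over commutative rings meet no obstruction.

\begin{cor}\label{cor:comm}
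\begin{enumerate}
\item Let $F$ be $p$-adic, and let $\rho$ be an $\ell$-adically continuous representation over a commutative Noetherian $W(k)$-algebra $R$. Then $\det\gamma_R(\rho,X,\psi)$ is the gamma factor of \cite{HM}.
\item Let $V$ be a representation over a commutative $\Lambda_0$-algebra $R$. Then the determinant of the gamma factor of $V\otimes_{\Lambda_0}\Zbar$ is defined over $R(X)$.
\end{enumerate}
\end{cor}
\begin{proof}
An $\ell$-adic representation has a smooth semisimplification, and the two have the same classical gamma factor \cite[Corollary 4.5]{HM}. So by Theorem \ref{mainthm}(1), (2) and (4), $\det\gamma_R$ has the two properties that characterize the gamma factor in \cite[Theorem 1.1]{HM}. This proves (1).

For (2), formulas \eqref{eq:E} and \eqref{eq:def} reduce us to showing that $\det(\Gamma(\sigma)\mid V^P)$ lies in the subring $R$ of $R\otimes_{\Lambda_0}\Zbar$. This is local on $\Spec R$. So we may assume that $R$ is the $\Lambda_0$-algebra classifying pairs of invertible $n\times n$ matrices with $\varphi\sigma\varphi^{-1}=\sigma^q$, and that $V$ is the universal pair, which is a representation by Lemma \ref{lem:auto}. By \cite{DHKM}, this algebra is flat over $\Lambda_0$ with reduced generic fiber. On $\overline\QQ$-points the determinant is a product of Gauss sums $g(\zeta)$ over the orbits of eigenvalues of $\sigma$. It thus commutes with automorphisms of $\overline\QQ$ over $\QQ(\mu_{p^\infty})$, and so it lies in $R\otimes\QQ$. By flatness, the intersection of $R\otimes\QQ$ with $R\otimes_{\Lambda_0}\Zbar$ is $R$.
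\end{proof}

\end{document}
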